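\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LCH}{\mathrm{LCH}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\title[Linearized contact homology of prequantization bundles]
{A short computation of linearized contact homology for prequantization bundles}
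\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xie recently proved that, under a condition on the Betti numbers of the base, the contact algebra of a prequantization circle bundle has an augmentation whose contractible linearized homology consists of shifted copies of the homology of the base. We give a shorter proof under the same hypotheses. It uses no Morse--Bott gluing and computes no coefficient of a cobordism map. We also derive Xie's lower bounds for the number of closed Reeb orbits from a single inequality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $(B^{2n},\omega)$ be a closed connected integral symplectic manifold, and let $\pi:(M^{2n+1},\xi)\to B$ be its prequantization. Thus $M$ is a circle bundle with Euler class $-[\omega]$, and $\xi$ is the kernel of a connection form with curvature $\omega$. The closed Reeb orbits of this form make up one copy of $B$ for each covering multiplicity. One therefore expects linearized contact homology to be a sum of copies of $H_*(B;\Q)$; see Eliashberg, Givental, and Hofer \cite[Section~2.9]{EGH00} and Bourgeois \cite{Bou02}.

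Ginzburg, G\"urel, and Macarini \cite{GGM18} proved such a formula for positive equivariant symplectic homology, assuming a filling or an index condition. They used it to bound the number of closed Reeb orbits from below, extending work of Duan, Liu, Long, and Wang \cite{DLLW18}. Further bounds were obtained by Abreu and Macarini \cite{AbM26} and by Liu \cite{Liu26}. Xie \cite{Xie26} established the formula in Pardon's contact homology \cite{Par19} with neither assumption, and deduced multiplicity bounds in the same generality. The purpose of this paper is to simplify the proofs of these two results of Xie.

\subsection{Main results}

We assume throughout that $c_1(\xi)|_{\pi_2(M)}=0$. Homology has rational coefficients, $b_j(B)=\dim H_j(B)$, and $\chi(B)$ is the Euler characteristic. Let $c_B\ge0$ generate the subgroup $c_1(TB)(\pi_2(B))$ of $\Z$. The exact sequence
\begin{equation}\label{eq:homotopy}
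 \pi_2(M)\longrightarrow\pi_2(B)\xrightarrow{\ -\omega\ }\Z\longrightarrow\pi_1(M)
\end{equation}
and the isomorphism $\xi\cong\pi^*TB$ show that $c_1(TB)$ vanishes on spheres of zero area. Hence it is a multiple of $[\omega]$ on $\pi_2(B)$. Let $\sigma$ be the sign of this multiple, with $\sigma=0$ if $c_B=0$. Both theorems assume that
\begin{equation}\label{eq:betti}
 b_j(B)\,b_{j+2\sigma c_B-1}(B)=0\qquad(j\in\Z).
\end{equation}

For a nondegenerate contact form $\alpha$ supporting $\xi$, let $\cB(\alpha)$ be the quotient of its contact algebra by the ideal generated by the noncontractible orbits. We write $\LCH^0_*(M,\alpha;\varepsilon)$ for the homology of the linearization of $\cB(\alpha)$ at an augmentation $\varepsilon$, graded by the Conley--Zehnder index $\mu$.

\begin{theorem}[{\cite[Theorem~1.1]{Xie26}}]\label{thm:homology}
Suppose that $n\ge1$, that $\omega|_{\pi_2(B)}\ne0$, and that \eqref{eq:betti} holds. Let $\alpha$ be any nondegenerate contact form supporting $\xi$. Then $\cB(\alpha)$ has a graded augmentation $\varepsilon$ with
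\begin{equation}\label{eq:formula}
 \LCH^0_k(M,\alpha;\varepsilon)\cong\bigoplus_{m\ge1}H_{k-2\sigma mc_B+n}(B)
 \qquad(k\in\Z).
\end{equation}
\end{theorem}

Let $r_\alpha$ be the number of geometrically distinct contractible closed Reeb orbits of $\alpha$. For an integer $p\ge0$, put
\[
 X_p=(-1)^{n+p}\chi(B),\qquad
 Y_p=\begin{cases}b_n(B),&p=0,\\ 2b_{n-p}(B),&p>0.\end{cases}
\]
In this notation, the estimates of \cite[Theorem~1.5]{Xie26} take the following form.

\begin{theorem}\label{thm:count}
Suppose that $n\ge2$, that $c_B>0$, and that \eqref{eq:betti} holds. Let $\alpha$ be a nondegenerate contact form supporting $\xi$, and let $p\ge0$ be an integer. Suppose that no good contractible closed Reeb orbit has mean index $0$ or Conley--Zehnder index $\pm p$.
\begin{enumerate}
\item We have $r_\alpha\ge2Y_p-X_p$.
\item Unless $n=2$ and $p$ is positive and even, we have
$r_\alpha\ge\lceil(X_p+Y_p)/2\rceil+1$.
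\item If $n=2$ and $p$ is even, or if $n$ is odd and $p=1$, then both bounds hold with $0$ in place of $p$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs}

From \cite{Xie26} we keep the idea of mapping $\cB(\alpha)$ into a direct limit over reference forms $\beta_1>\beta_2>\cdots$ that approach the connection form. We also keep the observation that \eqref{eq:betti} kills both the obstructions to an augmentation and the differentials between different multiplicities. Three steps are done differently.

First, \cite{Xie26} identifies the cylinders of small area with Morse trajectories through the Morse--Bott compactness and gluing theory of \cite{Bou02}. In Section~\ref{sec:local} we show instead, by Liouville's theorem, that these cylinders are invariant under the circle action. Their regularity and signs then reduce to an ordinary differential equation. The model for this step is the treatment of small autonomous Hamiltonians by Salamon and Zehnder \cite{SZ92}. Cylinders over gradient lines in prequantization spaces were studied earlier in \cite{Bou02,Sie17,Nel20}.

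Second, \cite[Lemma~4.5]{Xie26} shows that the maps between reference forms are triangular, by subdividing each cobordism and counting the cylinders in every piece. We need only that these maps are quasi-isomorphisms in each multiplicity. This follows formally from the action filtration, by the sandwich argument familiar from filtered Floer theory (Lemma~\ref{lem:transition}).

Third, we construct the augmentation after passing to the limit (Lemma~\ref{lem:augmentation}). No cobordism map has to be inverted, and the limit algebra does not have to be free.

The proof of Theorem~\ref{thm:count} uses index recurrence and the resonance relation, as in \cite{DLLW18,GGM18,AbM26,Xie26}. We add to the linearized complex its dual, which amounts to allowing negative iterates. One Euler characteristic computation then gives Proposition~\ref{prop:key}, and all the bounds follow from it.

\section{Preliminaries}

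\subsection{Contact algebras and the action filtration}
\label{subsec:algebras}

All contact forms support $\xi$ with its coorientation, and inequalities between them are pointwise. For a nondegenerate form $\lambda$, the differential graded algebra (DGA) $\cB(\lambda)$ is the free graded-commutative unital $\Q$-algebra on the good contractible Reeb orbits, with $|\gamma|=\mu(\gamma)+n-2$. Its differential $d$ has degree $-1$ and depends on auxiliary data, including a compatible complex structure on $\xi$. Let $\cB^L(\lambda)$ be the span of the monomials whose \emph{total} action is less than $L$. We use the following general properties from \cite[Theorem~1.1, Lemma~1.2, and Section~1.8]{Par19}.

\begin{enumerate}
\item[(P1)] Each $\cB^L(\lambda)$ is a subcomplex, and $d\gamma$ involves only orbits of smaller action than $\gamma$. The coefficients of $d$ are virtual counts of genus-zero curves with one positive end. If a compactified moduli space is regular and zero-dimensional, its virtual count is its signed count.

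\item[(P2)] For any nondegenerate $\lambda$ and $\lambda'$, the trivial cobordism induces a DGA quasi-isomorphism $\Phi:\cB(\lambda)\to\cB(\lambda')$. If $\lambda>\lambda'$, it can be chosen so that $\Phi(\cB^L(\lambda))\subset\cB^L(\lambda')$ for all $L$.

\item[(P3)] For $\lambda/L\ge\lambda'/L'$ there are maps $H(\cB^L(\lambda))\to H(\cB^{L'}(\lambda'))$, compatible with composition. They are induced by the inclusion when $\lambda=\lambda'$, and by $\Phi$ when $L=L'$ and $\lambda>\lambda'$.
\end{enumerate}

For $\lambda>\lambda'$ we always define $\Phi$ using an almost complex structure adapted to a monotone interpolation between the two forms, so that Stokes' theorem gives the action estimate. The properties pass from the full contact algebra to $\cB$ for the following reason. A genus-zero curve with a noncontractible positive end has a noncontractible negative end. Hence the differentials, cobordism maps, and chain homotopies all preserve the ideal generated by the noncontractible orbits.

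\subsection{Linearization}

An \emph{augmentation} of a DGA $A$ is a graded unital DGA map $\varepsilon:A\to\Q$. The \emph{linearization} is the complex $QA=\ker\varepsilon/(\ker\varepsilon)^2$. If $A$ is free on generators $v$, then the classes of $v-\varepsilon(v)$ form a basis of $QA$. By definition,
\[
 \LCH^0_k(M,\alpha;\varepsilon)=H_{k+n-2}(Q\cB(\alpha)).
\]
The next fact is standard homotopical algebra. Its role in contact homology was pointed out by Chaidez \cite[Lemma~2.15]{Cha24}.

\begin{lemma}\label{lem:Q}
Let $\Phi:\cB(\lambda)\to\cB(\lambda')$ be a DGA quasi-isomorphism and $\varepsilon$ an augmentation of $\cB(\lambda')$. Then $\Phi$ induces a quasi-isomorphism between the linearizations at $\varepsilon\Phi$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Augmented $\Z$-graded commutative DGAs over $\Q$ form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections \cite{Hin97}. By (P1), both algebras are built by adjoining generators in order of action, so they are cofibrant. The functor $Q$ is left adjoint to the square-zero extension $V\mapsto\Q\oplus V$, which preserves surjections and quasi-isomorphisms. By Ken Brown's lemma, $Q$ preserves quasi-isomorphisms between cofibrant objects.
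\end{proof}

\subsection{Index iteration}
\label{subsec:index}

This subsection is needed only for Theorem~\ref{thm:count}. Let $\Psi\in\widetilde{\mathrm{Sp}}(2n)$ be \emph{strongly nondegenerate}, meaning that all its nonzero powers are nondegenerate, and let $\widehat\mu(\Psi)$ be its mean index. Then
\begin{equation}\label{eq:mean}
 \mu(\Psi^{-k})=-\mu(\Psi^k),\qquad
 |\mu(\Psi^k)-k\widehat\mu(\Psi)|<n\qquad(k\ne0).
\end{equation}
Long's iteration formula \cite[Section~8.3]{Lon02}, as stated in \cite[Theorem~2.1]{GuK16}, provides integers $a$ and $0\le e\le n$ and numbers $\vartheta_j\in(0,1)$ with
\begin{equation}\label{eq:iteration}
 \mu(\Psi^k)=ka+\sum_{j=1}^e\bigl(2\lfloor k\vartheta_j\rfloor+1\bigr)\qquad(k\ge1).
\end{equation}
If $\gamma$ is a good contractible orbit, then $\gamma^k$ is good exactly when $\mu(\gamma^k)\equiv\mu(\gamma)\pmod2$. By \eqref{eq:iteration}, this depends only on the parity of $k$. All iterates of a bad orbit are bad. We also use the following part of the index recurrence theorem.

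\begin{lemma}[{\cite[Theorem~4.1]{GGM18}}]\label{lem:recurrence}
Let $\Psi_1,\dots,\Psi_r$ be strongly nondegenerate with positive mean indices. Given $\eta>0$ and positive integers $\ell_0$ and $K$, there are arbitrarily large multiples $d,k_1,\dots,k_r$ of $K$ such that, for every $i$,
\[
 |k_i\widehat\mu(\Psi_i)-d|<\eta,\qquad
 \mu(\Psi_i^{k_i+\ell})=d+\mu(\Psi_i^\ell)\quad(0<|\ell|\le\ell_0).
\]
\end{lemma}

\section{The local calculation}
\label{sec:local}

In this section we assume that $\omega|_{\pi_2(B)}\ne0$ and construct the reference forms.

\subsection{The perturbed connection form}

Let $h>0$ generate $\omega(\pi_2(B))$. Replace $\omega$ by $\omega/h$, and let $\beta$ be the connection form divided by $h$. Then $d\beta=\pi^*\omega$, and $c_1(TB)=\sigma c_B[\omega]$ on $\pi_2(B)$. The flow $\varphi^t$ of the Reeb field $R$ of $\beta$ rotates the fibers with period $1/h$. By \eqref{eq:homotopy}, a closed orbit of $R$ is contractible exactly when its period is an integer.

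Fix a Morse function $f>0$ on $B$ and an $\omega$-compatible almost complex structure $J_B$ whose metric makes $f$ Morse--Smale \cite[Theorem~8.1]{SZ92}. We identify vector fields on $B$ with their horizontal lifts. As in \cite{Bou02}, put $F=1+\epsilon f$ and $\beta_\epsilon=F\beta$. The Reeb field of $\beta_\epsilon$ is
\begin{equation}\label{eq:reeb}
 R_\epsilon=F^{-1}R-F^{-2}J_B\nabla F.
\end{equation}
For $x\in\Crit(f)$ and $m\ge1$, let $\gamma_{x,m}$ be the $mh$-fold cover of the fiber over $x$. This is a contractible orbit of $R_\epsilon$ with action $mF(x)$. We call $m$ its \emph{weight}.

\begin{lemma}\label{lem:orbits}
Fix $N\ge1$. For small $\epsilon>0$, every closed orbit of $R_\epsilon$ with action at most $N+1$ covers the fiber over a critical point, and is nondegenerate and good. The contractible ones are the $\gamma_{x,m}$ with $m\le N$, and
\begin{equation}\label{eq:degree}
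 |\gamma_{x,m}|=2\sigma mc_B-2+\ind_f(x).
\end{equation}
\end{lemma}

\begin{proof}
The projection of $R_\epsilon$ to $B$ has $C^1$-norm $O(\epsilon)$, so its closed orbits of period at most $N+1$ are constant. Along the fiber over $x$, trivialize $\xi$ by $T_xB$. The linearized flow is then $\exp(-t\epsilon F(x)^{-2}J_B\Hess_xf)$. For every cover in the given range, this path is nondegenerate of index $\ind_f(x)-n$. In particular, the covers are good. A capping disk for $\gamma_{x,m}$ projects to a sphere of area $m$, so passing to its trivialization adds $2\sigma mc_B$ to the index.
\end{proof}

\subsection{Cylinders between orbits of equal weight}

Let $a$ be the first coordinate on $\R\times M$. Define $J_\epsilon$ by $J_\epsilon\partial_a=R_\epsilon$ and $J_\epsilon|_\xi=J_B$. It is invariant under translation in $a$ and under $\varphi^t$, and we fix a metric with the same invariance. By a \emph{cylinder of weight $m$} we mean a finite-energy $J_\epsilon$-holomorphic map $u:\R\times\R/\Z\to\R\times M$ with positive end $\gamma_{x,m}$ and negative end $\gamma_{y,m}$, for some $x,y\in\Crit(f)$.

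Write $u(s,t)=\varphi^{mt}(w(s,t))$. Since $\varphi^m$ is the identity, $w$ is also defined on $\R\times\R/\Z$. By \eqref{eq:reeb}, the Cauchy--Riemann equation for $u$ becomes
\begin{equation}\label{eq:floer}
 \partial_sw+J_\epsilon(w)\partial_tw=Z_\epsilon(w),\qquad
 Z_\epsilon=-mJ_\epsilon R=m(F\partial_a+\nabla\log F).
\end{equation}
The solutions independent of $t$ are the integral curves of $Z_\epsilon$. They project to the solutions of $z'=m\nabla\log F(z)$, which are reparametrized gradient lines of $f$. Conversely, every such line $z$ from $y$ to $x$ lifts to a cylinder with ends $\gamma_{x,m}$ and $\gamma_{y,m}$. The lift is unique up to translation in $a$ and rotation of the domain.

\begin{lemma}\label{lem:invariant}
Fix $m$. If $\epsilon$ is small, then $\partial_tw=0$ for every cylinder of weight $m$.
\end{lemma}

\begin{proof}
Suppose that $u_\nu$ are counterexamples with $\epsilon_\nu\to0$. The actions of both ends tend to $m$. Hence the Hofer energies are bounded, the $d\beta_{\epsilon_\nu}$-areas tend to zero, and the actions of all loops $u_\nu(s,\cdot)$ tend to $m$.

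A $J_0$-holomorphic plane or cylinder with zero $d\beta$-area lies in a leaf $\R\times\pi^{-1}(b)\cong\mathbb C/(i\Z/h)$. If its derivative is bounded, it is affine by Liouville's theorem. A nonconstant affine plane has infinite Hofer energy. The usual rescaling argument \cite{BEHWZ03} therefore shows that the derivatives of the $u_\nu$ are uniformly bounded.

The function $|\partial_tw_\nu|$ tends to zero at both ends, so it has a maximum $\rho_\nu>0$. Translate in $s$ so that the maximum is attained on $\{s=0\}$, and in $a$ so that $u_\nu(0,0)\in\{0\}\times M$. A subsequence of $u_\nu$ converges in $C^\infty_{\rm loc}$ to an affine cylinder whose loops have action $m$. Thus
\[
 w_\nu(s,t)\longrightarrow(ms,y_0)\quad\text{in }C^\infty_{\rm loc}
\]
for some $y_0\in M$. Take a coordinate neighborhood $U$ of $y_0$. On each compact subset of the domain, $w_\nu$ eventually takes values in the chart $\R\times U$. In this chart, put $\zeta_\nu=\partial_tw_\nu/\rho_\nu$. Differentiating \eqref{eq:floer} in $t$ gives
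\[
 \partial_s\zeta_\nu+J_{\epsilon_\nu}(w_\nu)\partial_t\zeta_\nu
 =dZ_{\epsilon_\nu}(w_\nu)\zeta_\nu
  -\bigl(dJ_{\epsilon_\nu}(w_\nu)\zeta_\nu\bigr)\partial_tw_\nu .
\]
The coefficients on the right tend to zero in $C^\infty_{\rm loc}$, because $Z_0=m\partial_a$ is constant and $\partial_tw_\nu\to0$. Since $|\zeta_\nu|\le1$, elliptic estimates give a subsequence converging to a bounded solution of $\partial_s\zeta+J_0(y_0)\partial_t\zeta=0$ on the whole cylinder. By Liouville's theorem $\zeta$ is constant, and our normalization gives $|\zeta|=1$. But $\zeta_\nu(0,\cdot)$ is the derivative of a loop in the chart, so it has mean zero. Hence $\zeta=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
Fix $m$. If $\epsilon$ is small, then every cylinder of weight $m$ is regular. The orientation lines of the $\gamma_{x,m}$ can be identified with those of the Morse complex so that each rigid cylinder has the sign of its gradient line.
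\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariant}, $w$ is an integral curve of $Z_\epsilon$ over a gradient line $z$. Trivialize $w^*T(\R\times M)$ by $\partial_a$, $R_\epsilon$, and a unitary frame along $z$ that is parallel for a fixed Hermitian connection on $TB$. Since $Z_\epsilon-m\partial_a$ has $C^1$-norm $O(\epsilon)$, the linearization of \eqref{eq:floer} has the form
\begin{equation}\label{eq:linear}
 D=\partial_s+i\partial_t+S(s),\qquad \sup_s\|S(s)\|=O(\epsilon).
\end{equation}
Its domain is $W^{1,2}$ with a small exponential weight, enlarged by sections that are constant combinations of $\partial_a$ and $R$ near each end.

The operator $D$ preserves the splitting into sections independent of $t$ and sections with mean zero on every circle. On the second summand, Fourier expansion shows that $\partial_s+i\partial_t$ is invertible, with an inverse of $L^2$-norm at most $1/(2\pi)$. Hence $D$ is invertible there. On the first summand, $D$ is the linearization of $w'=Z_\epsilon(w)$. The symmetries $\partial_a$ and $R$ span an invariant subbundle on which this operator is $\partial_s$. It is surjective there, because the limits at both ends are free. The quotient operator is the linearized gradient flow operator $D_z$, which is surjective by the Morse--Smale condition. This proves regularity.

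The orientation line of an orbit is that of a Cauchy--Riemann operator on the plane with the corresponding asymptotic operator. A cylinder is oriented by gluing such a cap to its negative end \cite[Section~2.13]{Par19}. At $\gamma_{x,m}$, the limit of $S$ is $S_x=0\oplus(-m\Hess_x\log F)$ on $\mathbb C\oplus T_xB$. In the coordinate $e^{2\pi(s+it)}$, we may therefore take as the cap
\[
 \partial_s+i\partial_t+\psi(s)S_x,
\]
where $\psi$ is a cutoff function increasing from $0$ to $1$. The caps and the glued operators again have the form \eqref{eq:linear}, so they are invertible on sections of mean zero. Their determinant lines and gluing maps are thus those of their $t$-independent parts.

The cap is surjective with kernel $\mathbb C\oplus E_x$, where $E_x$ is the negative eigenspace of $\Hess_xf$. The factor spanned by $\partial_a$ and $R$ is common to all the operators, and we orient it once and for all. This identifies the orientation line of $\gamma_{x,m}$ with that of $E_x$, independently of the basepoint. On the quotient by the common factor, the gluing map is the isomorphism
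\[
 \det\ker D_z\otimes\det E_y\cong\det E_x
\]
that defines the signs in Morse homology \cite{Sch93}. For a rigid cylinder, $\ker D$ has the basis $\partial_a,mR,w'$, given by target translation, domain rotation, and domain translation. The last vector projects to $z'$. So the two signs agree up to a conventional factor depending only on the degree, which we absorb into the identifications.
\end{proof}

\subsection{The reference forms}

\begin{proposition}\label{prop:reference}
There are nondegenerate contact forms $\beta_1>\beta_2>\cdots$, with auxiliary data, that satisfy $\beta<\beta_N<(1+\frac1{5N})\beta$ and have the following properties.
\begin{enumerate}
\item The contractible orbits of $\beta_N$ with action less than $N+\frac12$ are good. They can be labeled $\gamma_{x,m}$, with $x\in\Crit(f)$ and $1\le m\le N$, so that the action of $\gamma_{x,m}$ lies in $(m,m+\frac m{5N})$.
\item Let $V^N_m$ be the span of the orbits of weight $m$, and let $\partial:V^N_m\to V^N_m$ be given by the coefficients of $\gamma_{y,m}$ in $d\gamma_{x,m}$. Then $\partial^2=0$ and
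\begin{equation}\label{eq:layer}
 H_q(V^N_m,\partial)\cong H_{q+2-2\sigma mc_B}(B).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the forms in order. Take $\epsilon$ so small that $\epsilon f<\frac1{5N}$, that $\beta_\epsilon<\beta_{N-1}$ if $N>1$, and that Lemmas~\ref{lem:orbits}--\ref{lem:regular} apply for all $m\le N$.

Suppose that $\ind_f(x)-\ind_f(y)=1$, and consider a genus-zero $J_\epsilon$-holomorphic building from $\gamma_{x,m}$ to $\gamma_{y,m}$. Its area is less than $\frac15$, whereas a plane has area greater than $1$. So the building is a chain of cylinders. All of them have weight $m$, since the intermediate orbits are contractible and their actions lie between those of the two ends. Each nontrivial cylinder lowers the Morse index by Lemma~\ref{lem:invariant}, so there is exactly one. The compactified moduli space therefore consists of the regular cylinders over the finitely many gradient lines between $y$ and $x$. Asymptotic markers and the normalization of $d$ contribute a positive factor depending only on $m$. Up to this factor, the signed count is the Morse coefficient.

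Nondegenerate forms are dense, so we can choose a nondegenerate $\beta_N$ arbitrarily $C^\infty$-close to $\beta_\epsilon$. We keep the complex structure $J_B$ on $\xi$. The strict inequalities between the forms persist. The orbits of $\beta_N$ below action $N+\frac12$ are continuations of those in Lemma~\ref{lem:orbits}, with the same indices, which gives (i). By SFT compactness \cite{BEHWZ03} and the implicit function theorem, the finitely many moduli spaces above remain regular and unbroken, with the same signed counts. By (P1) and \eqref{eq:degree}, $\partial$ is a nonzero multiple of the Morse differential, with degrees shifted by $2\sigma mc_B-2$. This gives (ii).
\end{proof}

\section{Augmentations and linearized homology}

We now assume the hypotheses of Theorem~\ref{thm:homology}. Condition \eqref{eq:betti} enters through the following form of \cite[Lemma~4.1]{Xie26}. Note that $b_{2j}(B)>0$ for $0\le j\le n$, since $[\omega]^j\ne0$.

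\begin{lemma}\label{lem:betti}
We have $b_j(B)\,b_{j+2\sigma mc_B-1}(B)=0$ for all $j\in\Z$ and $m\ge1$.
\end{lemma}

\begin{proof}
Otherwise $B$ has homology in an odd degree $i$ and an even degree $k$ with $|i-k|=|2\sigma mc_B-1|\ge|2\sigma c_B-1|$. Moving from $i$ toward $k$ by $|2\sigma c_B-1|$, we reach an even degree in $[0,2n]$. Its Betti number is positive, contrary to \eqref{eq:betti}.
\end{proof}

\subsection{The direct system}

Put $A^0=\cB(\alpha)$ and $A^N=\cB(\beta_N)$ for $N\ge1$. Property (P2) gives quasi-isomorphisms
\[
 A^0\xrightarrow{\ \Phi\ }A^1\xrightarrow{\ \Phi\ }A^2\xrightarrow{\ \Phi\ }\cdots,
\]
and all but the first preserve the action filtration. For $N\ge1$ and $0\le m\le N$, define
\[
 A^N_m=\Sym(V^N_1\oplus\dots\oplus V^N_m),\qquad
 \cF^N_m=\cB^{m+1/4}(\beta_N)=\cB^{m+1/2}(\beta_N).
\]
By Proposition~\ref{prop:reference}(i), both expressions for $\cF^N_m$ give the span of the monomials of total weight at most $m$. The maps $d$ and $\Phi$ preserve these spaces. They therefore preserve the subalgebras $A^N_m$ that these spaces generate. For $m\ge1$, put $\cD^N_m=\cF^N_m\cap A^N_{m-1}$. Then $\cF^N_m=\cD^N_m\oplus V^N_m$ as vector spaces, and
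\begin{equation}\label{eq:ses}
 0\longrightarrow\cD^N_m\longrightarrow\cF^N_m\longrightarrow(V^N_m,\partial)\longrightarrow0
\end{equation}
is an exact sequence of complexes. In particular, $\Phi$ induces chain maps $T_m:V^N_m\to V^{N+1}_m$.

\begin{lemma}\label{lem:transition}
For $1\le m\le N$, the map $T_m$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $L=m+\frac14$ and $L'=m+\frac12$. Since $L'/L\ge1+\frac1{5N}$, we have
\[
 \beta_N/L>\beta_{N+1}/L>\beta_N/L'>\beta_{N+1}/L'.
\]
Property (P3) gives maps
\[
 H(\cF^N_m)\xrightarrow{\ \Phi\ }H(\cF^{N+1}_m)\longrightarrow
 H(\cF^N_m)\xrightarrow{\ \Phi\ }H(\cF^{N+1}_m)
\]
in which any two consecutive arrows compose to the identity. Thus $\Phi:\cF^N_m\to\cF^{N+1}_m$ is a quasi-isomorphism.

Suppose inductively that $T_1,\dots,T_{m-1}$ are quasi-isomorphisms. Filter $\cD^N_m$ and $\cD^{N+1}_m$ by assigning the level $2j-k$ to a monomial with total weight $j$ and $k$ factors. A generator $v$ of weight $j$ has level $2j-1$, and all terms of $dv-\partial v$ and $\Phi v-T_jv$ have smaller level. The map induced by $\Phi$ on the associated graded complexes is therefore the part of weight at most $m$ of $\Sym(T_1\oplus\dots\oplus T_{m-1})$, with differential induced by $\partial$. This is a quasi-isomorphism, since homology commutes with $\Sym$ over $\Q$. The filtrations are finite, so $\Phi:\cD^N_m\to\cD^{N+1}_m$ is a quasi-isomorphism. The five lemma applied to \eqref{eq:ses} completes the induction.
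\end{proof}

We denote direct limits over $N$ by omitting the superscript: $A$, $A_m$, $\cF_m$, $\cD_m$, $V_m$. Direct limits are exact, so \eqref{eq:ses} remains exact in the limit. By Lemma~\ref{lem:transition} and \eqref{eq:layer},
\begin{equation}\label{eq:limit-layer}
 H_q(V_m)\cong H_{q+2-2\sigma mc_B}(B).
\end{equation}
Every element of $A^N$ lies in $\cB^{m+1/2}(\beta_N)$ for some $m\ge N$, so its image in $A^m$ lies in $\cF^m_m$. Hence $A$ is the union of its sub-DGAs $\Q=A_0\subset A_1\subset\cdots$.

\subsection{Construction of the augmentation}

\begin{lemma}\label{lem:augmentation}
The DGA $A$ has an augmentation.
\end{lemma}

\begin{proof}
It suffices to extend a given augmentation $\varepsilon$ of $A_{m-1}$ to $A_m$. Since $b_2(B)>0$, Lemma~\ref{lem:betti} with $j=3-2\sigma mc_B$ and \eqref{eq:limit-layer} give $H_1(V_m)=0$.

Extend $\varepsilon|_{\cD_m}$ to a graded linear map $e:\cF_m\to\Q$. Then $e\circ d$ vanishes on $\cD_m$, and so defines a functional on the degree-one part of $V_m$. This functional vanishes on boundaries, hence on cycles. It therefore equals $g\circ\partial$ for some graded linear map $g:V_m\to\Q$. Subtracting the pullback of $g$ from $e$, we may assume that $e\circ d=0$.

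For each $N\ge m$, the algebra $A^N_m$ is freely generated over $A^N_{m-1}$ by $V^N_m$, and $\cF^N_m=\cD^N_m\oplus V^N_m$. So there is a unique graded algebra map $A^N_m\to\Q$ that agrees with the pullback of $\varepsilon$ on $A^N_{m-1}$ and with the pullback of $e$ on $\cF^N_m$. It annihilates the differential of every generator, so it is an augmentation. By uniqueness, these maps are compatible with $\Phi$. They define the required extension to $A_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:homology}}

Fix an augmentation of $A$. Pull it back to every $A^N$, including $A^0=\cB(\alpha)$, and linearize at these pullbacks. Put
\[
 C=\varinjlim_N QA^N,\qquad C_m=\varinjlim_N QA^N_m.
\]
By Lemma~\ref{lem:Q}, every map $QA^N\to QA^{N+1}$ is a quasi-isomorphism. Hence $H(Q\cB(\alpha))\cong H(C)$.

The complex $C$ is the union of its subcomplexes $0=C_0\subset C_1\subset\cdots$. The chain map $\cF^N_m\to QA^N_m$, $v\mapsto[v-\varepsilon(v)]$, sends $\cD^N_m$ into $QA^N_{m-1}$. It induces an isomorphism $V^N_m\cong QA^N_m/QA^N_{m-1}$ that is compatible with $\Phi$. Thus $C_m/C_{m-1}\cong V_m$.

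Suppose inductively that $H(C_{m-1})\cong\bigoplus_{i<m}H(V_i)$. For $i<m$, the groups $H_q(V_m)$ and $H_{q-1}(V_i)$ are the homology groups of $B$ in degrees
\[
 j=q+2-2\sigma mc_B\qquad\text{and}\qquad j+2\sigma(m-i)c_B-1.
\]
One of them vanishes by Lemma~\ref{lem:betti}. So the connecting maps $H_q(V_m)\to H_{q-1}(C_{m-1})$ are zero, and $H(C_{m-1})$ injects into $H(C_m)$ with cokernel $H(V_m)$. Choosing splittings and taking the union, we obtain
\[
 H_q(Q\cB(\alpha))\cong\bigoplus_{m\ge1}H_q(V_m)
 \cong\bigoplus_{m\ge1}H_{q+2-2\sigma mc_B}(B).
\]
For $q=k+n-2$, this is \eqref{eq:formula}.\qed

\section{Counting closed Reeb orbits}

We assume the hypotheses of Theorem~\ref{thm:count}, and we may assume that $r_\alpha<\infty$. Since $c_B>0$, we have $\omega|_{\pi_2(B)}\ne0$. Fix an augmentation as in Theorem~\ref{thm:homology}.

\subsection{The doubled complex}

For each simple orbit with a contractible iterate, take the first such iterate. Let $\gamma_1,\dots,\gamma_r$ be the good orbits among these. The good iterates $\gamma_i^k$ form a basis of the linearized complex, and $1\le r\le r_\alpha$.

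Let $\Psi_i\in\widetilde{\mathrm{Sp}}(2n)$ be the linearized flow along $\gamma_i$ or its inverse, whichever has positive mean index. Denote this mean index by $\theta_i$. Put $\mu_i(k)=\mu(\Psi_i^k)$ for $k\ne0$, and $\mu_i(0)=0$. Call a pair $(i,k)$ \emph{good} if $k\ne0$ and $\gamma_i^{|k|}$ is good. For $k\ne0$, let $\chi_i(k)$ be $(-1)^{\mu_i(k)}$ if $(i,k)$ is good, and $0$ otherwise. This number depends only on the parity of $k$. Set
\[
 \widehat\chi_i=\frac{\chi_i(1)+\chi_i(2)}2,\qquad
 \Delta=\Bigl|\sum_i\chi_i(2)-X_0\Bigr|.
\]

Grade the linearized complex by $\mu$, and add to it its dual complex, with degrees negated. Let $c_q$ be the dimension of this sum in degree $q$, and $h_q$ the dimension of its homology. By \eqref{eq:mean}, \eqref{eq:formula}, and Poincar\'e duality,
\begin{equation}\label{eq:doubled}
 c_q=\#\{(i,k)\text{ good}:\mu_i(k)=q\},\qquad
 h_q=P_q-b_{n+q}(B),
\end{equation}
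where $P_q=\sum_{m\in\Z}b_{n+q-2mc_B}(B)$. The sequence $c_q$ is bounded. The sequence $(-1)^qP_q$ has period $2c_B$, and its sum over one period is $X_0$.

Put $\delta_q=c_q-h_q$, so that $\delta_{-q}=\delta_q$. If $\rho_q\ge0$ is the rank of the differential on degree $q$, then
\begin{equation}\label{eq:ranks}
 \delta_q=\rho_q+\rho_{q+1},\qquad
 \sum_{a\le q<b}(-1)^q\delta_q=(-1)^a\rho_a-(-1)^b\rho_b.
\end{equation}
Take $a=0$, divide by $b$, and let $b\to\infty$. By \eqref{eq:mean} and \eqref{eq:doubled}, we obtain the resonance relation
\begin{equation}\label{eq:resonance}
 \sum_i\frac{\widehat\chi_i}{\theta_i}=\frac{X_0}{2c_B}.
\end{equation}

\begin{lemma}\label{lem:window}
Let $L>n$ be an integer.
\begin{enumerate}
\item There are positive even integers $d>L+n$ and $k_1,\dots,k_r$ such that
\[
 \delta_{d+q}=\delta_q+e_q-b_{n+q}(B)\qquad(|q|\le L),
\]
where $e_q$ is the number of $i$ for which $\gamma_i^2$ is good and $\mu_i(k_i)=d+q$.
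\item We have $\delta_L\ge\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\ell_0$ with $\ell_0\theta_i>L+n+1$ for all $i$, and $0<\eta<1$ with $\eta\sum_i\theta_i^{-1}<1$. Lemma~\ref{lem:recurrence} with $K=2c_B$ gives $d>L+n$ and $k_i>\ell_0$. We claim that
\begin{equation}\label{eq:compare}
 \sign\bigl(\mu_i(k_i+\ell)-d-q\bigr)=\sign\bigl(\mu_i(\ell)-q\bigr)
 \qquad(\ell\ne0,\ |q|\le L).
\end{equation}
For $|\ell|\le\ell_0$ this follows from recurrence. For $|\ell|>\ell_0$, both sides equal $\sign\ell$ by \eqref{eq:mean}. Since the $k_i$ are even, \eqref{eq:compare} gives $c_{d+q}=c_q+e_q$. Also $h_{d+q}=P_q=h_q+b_{n+q}(B)$, because $d+q>n$. This proves (i).

For (ii), note that $|\mu_i(k_i)-d|\le n<L$. Hence $e_{-L}=0$, and \eqref{eq:compare} with $q=-L$ also holds for $\ell=0$. Let $S_i=\{k\in\Z:\mu_i(k)<-L\}$. Then
\[
 S_i+k_i=\{k\in\Z:\mu_i(k)<d-L\}\supset S_i.
\]
The set $S_i$ is bounded above and contains all sufficiently negative integers. It follows that
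\[
 (S_i+k_i)\setminus S_i=\{k\in\Z:-L\le\mu_i(k)<d-L\}
\]
meets each residue class modulo $k_i$ exactly once. One of its elements is $k=0$, which is not counted in \eqref{eq:doubled}. Summing over $-L\le q<d-L$, we find
\[
 \sum_q(-1)^qc_q=\sum_i\bigl(k_i\widehat\chi_i-\chi_i(2)\bigr),\qquad
 \sum_q(-1)^qh_q=\frac{dX_0}{2c_B}-X_0.
\]
The integers $\sum_ik_i\widehat\chi_i$ and $dX_0/(2c_B)$ differ by less than $1$, by \eqref{eq:resonance} and the choice of $\eta$. So they are equal, and \eqref{eq:ranks} gives $\Delta=|\rho_{-L}-\rho_{d-L}|$. By (i), we have $\delta_{d-L}=\delta_{-L}=\delta_L$. Both ranks therefore lie in $[0,\delta_L]$, which proves (ii).
\end{proof}

Among the $i$ for which $\gamma_i^2$ is good, let $r_0$ count those with $\mu(\gamma_i)\equiv p\pmod2$, and let $r_1$ count the others. Thus $r\ge r_0+r_1$ and $\Delta=|r_0-r_1-X_p|$.

\begin{proposition}\label{prop:key}
We have $r_0\ge Y_p+|r_0-r_1-X_p|$.
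\end{proposition}

\begin{proof}
By hypothesis $c_{\pm p}=0$, so $\delta_{\pm p}=0$. Apply Lemma~\ref{lem:window}(i) with some $L>\max\{n,p\}$. Since $d\pm p>n$, part (ii) of the lemma applies to $d\pm p$ and gives
\[
 \Delta\le\delta_{d\pm p}=e_{\pm p}-b_{n-p}(B).
\]
As $d$ is even, we have $r_0\ge e_0$ if $p=0$, and $r_0\ge e_p+e_{-p}$ if $p>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}

\textit{Step 1.} Proposition~\ref{prop:key} gives
\[
 r\ge2r_0-(r_0-r_1)\ge2(Y_p+\Delta)-(X_p+\Delta)\ge2Y_p-X_p,
\]
which is (i).

\textit{Step 2.} The proposition also gives $2r_0\ge X_p+Y_p$. This proves (ii) if $r>r_0$.

If $r=r_0$, then $r_1=0$ and the complex lies in degrees congruent to $p$ modulo $2$. Its differential vanishes, so $\Delta=0$ by Lemma~\ref{lem:window}(ii), and $r=X_p$. In \eqref{eq:formula}, the group $H_j(B)$ occurs in degrees of parity $j+n$. Hence $p\equiv n\pmod2$ and $B$ has no odd homology. Thus $X_p$ is the sum of the $n+1$ positive numbers $b_{2j}(B)$. The quantity $Y_p$ accounts for one of them if $p=0$, and for at most two if $p>0$. In the latter case the hypothesis of (ii) gives $n\ge3$. In both cases $X_p\ge Y_p+2$, so $r\ge(X_p+Y_p)/2+1$. This proves (ii).

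\textit{Step 3.} For (iii), it suffices to show that $c_0=0$, since (i) and (ii) then apply with $p=0$.

Suppose that $n$ is odd and $p=1$. Then $c_{\pm1}=0$, so
\[
 c_0=h_0=2\sum_{m\ge1}b_{n-2\sigma mc_B}(B).
\]
Every term vanishes by Lemma~\ref{lem:betti}, because $b_{n-1}(B)>0$.

Suppose that $n=2$, that $p$ is even, and that a good contractible orbit $\gamma$ has index $0$. Then $a=-e$ in \eqref{eq:iteration}, so each difference $\mu(\gamma^{k+1})-\mu(\gamma^k)$ is a sum of $e\le2$ terms equal to $\pm1$. These differences either all equal $\pm1$ or all lie in $\{0,\pm2\}$. The sequence $\mu(\gamma^k)$ starts at $0$ and is unbounded, since the mean index is nonzero. It therefore attains $p$ or $-p$. The corresponding iterate has even index, so it is good, contrary to the hypothesis.\qed

\begin{remark}
For $p>0$, the proof of Proposition~\ref{prop:key} gives $r_0\ge Y_p+2\Delta$. Hence $r_\alpha\ge(2X_p+Y_p)/3$, which improves on Theorem~\ref{thm:count}(ii) when $X_p-Y_p$ is large.
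\end{remark}

\end{document}
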